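\documentclass[final,3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\AH}{A_{\mathrm H}}
\newcommand{\Aup}{\overline{A}}
\newcommand{\Alo}{\underline{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\mean}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}
\title{Guaranteed upper-lower bounds of optimal width on homogenized properties of random media from a single sample}
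\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computable upper-lower bounds on the homogenized matrix of a random medium are constructed from one finite sample, for scalar elliptic problems in dimension $d=2,3$. The law of the medium is unknown; only stationarity, the ellipticity constants, and a range of dependence are given. The construction rests on primal and dual cell problems weighted by quadratic splines. Like the classical Dirichlet and Neumann problems, they are exactly subadditive and their ensemble averages enclose the homogenized matrix. The gap, however, is of second instead of first order in the inverse sample size, up to logarithms in the plane. The defects in subadditivity are nonnegative and observable, and they control the sampling error with explicit constants. For a sample of side $L$ we obtain two matrices that enclose the homogenized matrix with probability at least $1-\alpha$, without any asymptotic approximation. Their distance is of order $\sqrt{\log(1/\alpha)}\,L^{-d/2}$, which no method can improve. For a fixed load, guaranteed bounds can even be made to agree asymptotically with the Gaussian confidence interval. The matrix bounds survive discretization by the Fourier--Galerkin method and yield a certified rule for the size of a representative volume element.
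\end{abstract}
\end{frontmatter}

\section{Introduction}

A reliable multi-scale simulation needs the homogenized coefficients together with an error bar that can be trusted. For a periodic cell, Vond\v{r}ejc, Zeman, and Marek \cite{VZM} obtained one by solving the primal and dual cell problems with an FFT-based Galerkin method. An image of a real material, however, is a finite sample of a random medium. Bounds for its periodic repetition, however tight, leave the difference between the sample and the material uncontrolled. The present paper supplies guaranteed bounds for the material itself.

We first formulate the problem, then review the available error estimates and variational bounds, and finally describe the results and their arrangement.

\subsection{Random media and finite samples}

Let $A$ be a stationary, ergodic, uniformly elliptic field of symmetric matrices on $\R^d$. On large scales, the operator $-\dv A\nabla$ behaves as $-\dv\AH\nabla$ with a deterministic homogenized matrix $\AH$ \cite{JKO}. Suppose that one realization is observed on the cube $(0,L)^d$ and that a level $\alpha\in(0,1)$ is prescribed. We look for matrices $\Alo$ and $\Aup$, computed from the observation, such that
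\begin{equation}\label{eq:goal}
\Prob\bigl[\Alo\preceq\AH\preceq\Aup\bigr]\ge1-\alpha
\end{equation}
for \emph{every} law with given ellipticity constants and range of dependence. Once $\Aup-\Alo$ is below a tolerance, the sample is certified as a representative volume element in a quantitative version of Hill's sense \cite{Hill}.

\subsection{Error estimates for finite samples}

In practice, the size of a representative volume is chosen by fitting the variance of apparent properties and invoking a normal approximation \cite{Kanit}. The systematic error is not controlled in this way, and it can dominate when a cut-out sample is periodized \cite{SJO}.

The a priori theory is well developed. Optimal estimates were obtained by Gloria and Otto for independent conductances \cite{GO12}, and by Armstrong, Kuusi, and Mourrat \cite{AKM} and Gloria and Otto \cite{GO15} under a finite range of dependence. The Gaussian fluctuations are described in \cite{DGO}, and high contrast is treated in \cite{AKL}. Mourrat \cite{Mourrat} designed a multi-scale estimator with the central limit rate and showed that this rate is optimal. The constants in these error estimates are worst-case quantities arising from regularity and renormalization arguments, and no numerical values are available for them. They predict how the error scales, but they do not give an error bar for the sample at hand.

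\subsection{Upper and lower bounds for random media}

Apparent matrices with Dirichlet and Neumann boundary conditions are subadditive, and their ensemble averages enclose $\AH$ \cite{DMM,Huet,Sab}. A variant for highly contrasted inclusions is given in \cite{Salmi}, and confidence intervals based on repeated samples are attached to such bounds in \cite{Saroukhani,Doskar}.

Two obstacles keep this approach from the rate $L^{-d/2}$. On a cube of side $\ell$, a boundary layer produces a gap of order at least $\ell^{-1}$ in general, see Remark~\ref{rem:huet}. Moreover, one sample contains only about $(L/\ell)^d$ independent cubes, so Hoeffding's inequality adds a sampling error $(\ell/L)^{d/2}$. The resulting width is at best $L^{-d/(d+2)}$.

Blanc and Le Bris \cite{BLB} reduced the boundary error for periodic and quasi-periodic media by inserting a smooth filter into the cell problem. Up to a Legendre transformation in the load, their problem is the dual problem below. To our knowledge, filtered problems have not previously been used to bound $\AH$.

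\subsection{Content of the paper}

Our main result, Theorems~\ref{thm:guarantee} and~\ref{thm:width}, is an explicit pair $\Alo,\Aup$ that satisfies \eqref{eq:goal} and has the width
\[
\E|\Aup-\Alo|\le C\sqrt{\log(1/\alpha)}\,L^{-d/2},\qquad d=2,3.
\]
The constant $C$ does not enter the bounds. Their validity is proved without quantitative homogenization theory, which serves only to show that they are narrow.

Section~\ref{sec:prelim} fixes the assumptions and recalls the corrector estimate of \cite{AKM}.

Section~\ref{sec:weighted} removes the first obstacle. Weighted cell problems are shown to form a monotone hierarchy of bounds with a second-order gap.

Section~\ref{sec:single} removes the second obstacle. The sampling error is split into nonnegative contributions from dyadic scales, whose one-sided deviations are controlled by their observed values.

Section~\ref{sec:optimal} estimates the width, proves that it is optimal in both $L$ and $\alpha$, and constructs asymptotically exact bounds for a fixed load.

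Section~\ref{sec:comp} treats discretization and the choice of the sample size. Section~\ref{sec:conclusion} summarizes the findings, and two technical lemmas are proved in the appendices.

\section{Notation and preliminaries}\label{sec:prelim}

Section~\ref{sec:notation} introduces the notation and the class of media. The facts on correctors that we take from the literature are collected in Section~\ref{sec:correctors}.

\subsection{Matrices and random fields}\label{sec:notation}

Throughout, $d\in\{2,3\}$ and $0<c_A<C_A<\infty$ are fixed. We write $|\cdot|$ for the Euclidean and spectral norms, $|u|_M^2=u\cdot Mu$, and $\preceq$ for the L\"owner order. The divergence of a matrix field is taken row by row. For a random variable $X$, a random field $F$, and $s\ge2$, we set
\[
\|X\|_s=(\E|X|^s)^{1/s},\qquad
[F]_s=\sup_{x\in\R^d}\bigl\|\,\|F\|_{L^2(x+(0,1)^d)}\bigr\|_s,\qquad
\mean{F}=\E\int_{(0,1)^d}F.
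\]
The letter $C$ denotes constants that depend only on $d$, $c_A$, $C_A$, and $s$.

\begin{definition}[Admissible media]\label{def:adm}
A random measurable field $A$ of symmetric $d\times d$ matrices is admissible if $c_AI\preceq A\preceq C_AI$, its law is invariant under translations by $\Z^d$, and its restrictions to any two Borel sets at distance at least $1$ are independent.
\end{definition}

Lengths are thus measured in units of an upper bound on the range of dependence. No regularity of the microstructure is assumed.

\subsection{Correctors}\label{sec:correctors}

For $p\in\R^d$ there is a unique stationary, square-integrable, curl-free field $e_p$ with $\mean{e_p}=p$ such that $j_p=Ae_p$ is divergence-free. It is linear in $p$, and
\begin{equation}\label{eq:AH}
\AH p=\mean{j_p},\qquad p\cdot\AH p=\mean{e_p\cdot j_p}=\min_e\mean{|e|_A^2},\qquad \mean{A^{-1}}^{-1}\preceq\AH\preceq\mean{A}.
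\end{equation}
The minimum is over stationary curl-free fields with $\mean{e}=p$, on any ergodic probability space carrying $A$; see \cite[Chapter~7]{JKO}. Let $\Gamma_t$ denote the heat kernel of the Laplacian.

\begin{proposition}[{\cite[Theorem~1]{AKM}}]\label{prop:AKM}
Let $A$ be admissible, $|p|=1$, and $F\in\{e_p-p,\ j_p-\AH p\}$. For $s\ge2$ and $t\ge1$,
\[
[F]_s\le C,\qquad \sup_{x\in\R^d}\|(\Gamma_t*F)(x)\|_s\le Ct^{-d/4}.
\]
\end{proposition}

In \cite{AKM}, where $c_A=1$, the gradient, flux, and energy density are averaged against the heat kernel of $\AH$ at time $r^2\ge1$, centered at the origin. The averages are shown to lie within $Cr^{-d/2}$ of their limits, with stretched exponential moments. Other centers are reached by translating the law. The energy estimate at $r=1$ gives the first bound above, and hence the second for $t\le2C_A$. For larger $t$, the kernel $\Gamma_t$ is the convolution of the kernel of \cite{AKM} at time $t/(2C_A)$ with a Gaussian probability density.

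\section{Weighted cell problems, duality, and upper-lower bounds}\label{sec:weighted}

In Section~\ref{sec:sub} we attach primal and dual apparent matrices to a weight and show that they bound $\AH$ in expectation. Section~\ref{sec:spline} specializes to spline weights and estimates the gap.

\subsection{Weighted apparent matrices}\label{sec:sub}

A \emph{weight} on an open cube $Q$ is a bounded function $w$ that is positive in $Q$, vanishes outside $Q$, and has unit integral. Let $\cE(Q)$ and $\cJ(Q)$ be the spaces of curl-free and of divergence-free fields in $L^2(Q;\R^d)$. No boundary conditions are imposed.

\begin{definition}[Apparent matrices]
The symmetric matrices $A_w$ and $B_w$ are given by
\begin{equation}\label{eq:AwBw}
p\cdot A_wp=\sup_{j\in\cJ(Q)}\int w\,\bigl(2p\cdot j-|j|^2_{A^{-1}}\bigr),\qquad
q\cdot B_wq=\sup_{e\in\cE(Q)}\int w\,\bigl(2q\cdot e-|e|^2_{A}\bigr).
\end{equation}
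\end{definition}

Each supremum is the squared norm of an orthogonal projection of $Ap$ or $A^{-1}q$ in a weighted $L^2$ space, and is therefore a quadratic form. It can be taken over a countable set, so both matrices are random variables determined by $A|_Q$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $c_AI\preceq A_w\preceq C_AI$ and $C_A^{-1}I\preceq B_w\preceq c_A^{-1}I$.
\item[(ii)] If a weight $w=\sum_i\pi_iw_i$ is a convex combination of weights, then $A_w\preceq\sum_i\pi_iA_{w_i}$ and $B_w\preceq\sum_i\pi_iB_{w_i}$.
\item[(iii)] If $\sum_{y\in\Z^d}w(\cdot+y)=1$, then $(\E B_w)^{-1}\preceq\AH\preceq\E A_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds in (i) follow by maximizing the integrands pointwise, and the lower bounds by testing with $j=c_Ap$ and $e=q/C_A$. For (ii), the integrals in \eqref{eq:AwBw} are linear in $w$, and test fields remain admissible when restricted to a smaller cube.

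For (iii), we test with the correctors. Define symmetric matrices $M_w$ and $M_w^*$ by
\begin{equation}\label{eq:M}
p\cdot M_wp=\int w\,(2p\cdot j_p-e_p\cdot j_p),\qquad
q\cdot M^*_wq=\int w\,(2q\cdot e_p-e_p\cdot j_p)\quad\text{for }q=\AH p.
\end{equation}
Then $M_w\preceq A_w$ and $M_w^*\preceq B_w$. The assumption on $w$ gives $\E\int wF=\mean{F}$ for stationary $F$. Hence $\E M_w=\AH$ and $\E M_w^*=\AH^{-1}$ by \eqref{eq:AH}.
\end{proof}

\begin{remark}[Classical bounds]\label{rem:huet}
For the constant weight on $Q=(0,\ell)^d$ with integer $\ell$, the matrices $A_w$ and $B_w^{-1}$ are the Dirichlet and Neumann apparent matrices, and Lemma~\ref{lem:basic} reduces to the bounds of \cite{Huet,Sab}. Write $e_p=p+\nabla\phi$ and let $\psi\in H^1_0(Q)$ be the Dirichlet corrector. Then $p\cdot(A_w-M_w)p=\ell^{-d}\int_Q|\nabla(\phi-\psi)|_A^2$. Restricting the integral to the unit cubes along one face gives
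\[
p\cdot(\E A_w-\AH)p\ge c_A\nu/\ell.
\]
Here $\nu$ is the expected least Dirichlet energy, in a unit cube, of a function equal to $\phi$ on the corresponding face. It is positive unless $\phi$ is almost surely constant on that face.
\end{remark}

\subsection{Spline weights and second-order bounds}\label{sec:spline}

Let $b$ be the quadratic B-spline. It equals $x^2/2$ on $[0,1]$, $\frac34-(x-\frac32)^2$ on $[1,2]$, $(3-x)^2/2$ on $[2,3]$, and zero elsewhere. For $k\ge0$, $\ell=2^k$, and $z\in\Z^d$, put
\[
w_{k,z}(x)=\ell^{-d}\prod_{i=1}^d b\Bigl(\frac{x_i}{\ell}-z_i\Bigr),\qquad Q_{k,z}=\ell\bigl(z+(0,3)^d\bigr).
\]
We abbreviate $A_{w_{k,z}}$ to $A_{k,z}$, and similarly for $B$, $M$, and $M^*$. The integer translates of $b$ sum to one, and $(b')^2\le2b$. Therefore
\begin{equation}\label{eq:spline}
\sum_{y\in2^{k'}\Z^d}w_{k,z}(\cdot+y)=2^{-k'd}\quad(0\le k'\le k),\qquad
w_{k,z}\le\ell^{-d},\qquad \frac{|\nabla w_{k,z}|^2}{w_{k,z}}\le2d\,\ell^{-d-2}.
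\end{equation}
The two-scale relation of $b$ expresses each weight as a convex combination of finer ones:
\begin{equation}\label{eq:refine}
w_{k,z}=\sum_{y\in\{0,1,2,3\}^d}\pi_y\,w_{k-1,2z+y},\qquad \pi_y=8^{-d}\prod_{i=1}^d\binom{3}{y_i}.
\end{equation}

To estimate the apparent matrices from above, let $w=w_{k,z}$ and $Q=Q_{k,z}$. For a scalar field $\phi$ and a skew-symmetric field $\sigma$, both in $H^1(Q)$, define
\[
U_w(p,\phi)=\int_Q\frac{|wp+\nabla(w\phi)|_A^2}{w},\qquad
U^*_w(q,\sigma)=\int_Q\frac{|wq+\dv(w\sigma)|_{A^{-1}}^2}{w}.
\]
These integrals are finite by \eqref{eq:spline}. They obey a weighted form of the Prager--Synge identity \cite{PS}.

\begin{lemma}[Duality]\label{lem:dual}
For all $j\in\cJ(Q)$ and $e\in\cE(Q)$,
\begin{align*}
U_w(p,\phi)-\int w\,\bigl(2p\cdot j-|j|^2_{A^{-1}}\bigr)&=\int_Q\frac{|wp+\nabla(w\phi)-wA^{-1}j|_A^2}{w},\\
U^*_w(q,\sigma)-\int w\,\bigl(2q\cdot e-|e|^2_{A}\bigr)&=\int_Q\frac{|wq+\dv(w\sigma)-wAe|_{A^{-1}}^2}{w}.
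\end{align*}
In particular, $p\cdot A_wp\le U_w(p,\phi)$ and $q\cdot B_wq\le U_w^*(q,\sigma)$.
\end{lemma}

\begin{proof}
The fields $w\phi$ and $w\sigma$ belong to $H^1_0(Q)$, so $\int\nabla(w\phi)\cdot j=0$ and, by skew-symmetry, $\int\dv(w\sigma)\cdot e=0$. It remains to expand the squares.
\end{proof}

We apply the lemma to potentials of the correctors. Set $\mu_k=k+1$ for $d=2$ and $\mu_k=1$ for $d=3$. The following consequence of Proposition~\ref{prop:AKM} is proved in \ref{app:pot}.

\begin{lemma}[Potentials]\label{lem:pot}
For $|p|=1$ and $k\ge0$ there are decompositions
\[
e_p=p+\nabla\phi_k+f_k,\qquad j_p=\AH p+\dv\sigma_k+g_k,
\]
with $\phi_k,\sigma_k\in H^1_{\mathrm{loc}}$ and $\sigma_k$ skew-symmetric, such that for all $s\ge2$,
\[
[\phi_k]_s+[\sigma_k]_s\le C\mu_k,\qquad [f_k]_s+[g_k]_s\le C2^{-kd/2}.
\]
\end{lemma}

\begin{theorem}[Second-order bounds]\label{thm:second}
For every admissible medium and $k\ge0$,
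\[
(\E B_{k,0})^{-1}\preceq(\E B_{k+1,0})^{-1}\preceq\AH\preceq\E A_{k+1,0}\preceq\E A_{k,0},\qquad
\bigl|\E A_{k,0}-(\E B_{k,0})^{-1}\bigr|\le C\mu_k^2\,4^{-k}.
\]
Moreover, for all $z\in\Z^d$ and $s\ge2$,
\begin{equation}\label{eq:almost}
\|A_{k,z}-M_{k,z}\|_s+\|B_{k,z}-M^*_{k,z}\|_s\le C\mu_k^2\,4^{-k}.
\end{equation}
\end{theorem}

\begin{proof}
The chain of inequalities follows from Lemma~\ref{lem:basic}, \eqref{eq:spline}, \eqref{eq:refine}, and stationarity. Let $|p|=1$. Lemma~\ref{lem:dual} with $j=j_p$ and $\phi=\phi_k$ yields
\[
0\le p\cdot(A_w-M_w)p\le U_w(p,\phi_k)-p\cdot M_wp=\int_Q\frac{|\phi_k\nabla w-wf_k|_A^2}{w}
\le C\ell^{-d}\int_Q\bigl(\ell^{-2}\phi_k^2+|f_k|^2\bigr).
\]
We split $Q$ into unit cubes and use Lemma~\ref{lem:pot} with exponent $2s$ to obtain
\begin{equation}\label{eq:R}
\|U_w(p,\phi_k)-p\cdot M_wp\|_s\le C\mu_k^2\,4^{-k}.
\end{equation}
For $q=\AH p$, the choice $e=e_p$ and $\sigma=\sigma_k$ leaves the residual $\sigma_k\nabla w-wg_k$, which is bounded in the same way. This proves \eqref{eq:almost}, because the norm of a positive semidefinite matrix is at most its trace. Taking expectations shows that $\E A_{k,0}-\AH$ and $\E B_{k,0}-\AH^{-1}$ have norms at most $C\mu_k^24^{-k}$. The gap estimate follows from
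\begin{equation}\label{eq:inverse}
|\AH-B^{-1}|\le C_A^2\,|B-\AH^{-1}|\quad\text{for }B\succeq C_A^{-1}I.\qedhere
\end{equation}
\end{proof}

\section{Evaluation of upper-lower bounds from a single sample}\label{sec:single}

The bounds of Theorem~\ref{thm:second} involve expectations, which cannot be observed. Section~\ref{sec:defects} defines their observable replacements, and Section~\ref{sec:valid} proves the guarantee. From now on the sample occupies $(0,L)^d=Q_{K,0}$, where $L=3\cdot2^K$ and $K\ge0$, and we write $W=w_{K,0}$. A cube of any other side $L\ge3$ is cropped, which reduces its side by less than a factor of two.

\subsection{Subadditivity defects}\label{sec:defects}

Iterating \eqref{eq:refine} gives $W=\sum_zc_{k,z}w_{k,z}$ for $0\le k\le K$, where
\[
c_{K,z}=\delta_{z0},\qquad c_{k-1,y}=\sum_zc_{k,z}\,\pi_{y-2z},
\]
and $\pi$ is extended by zero. Only cubes inside the sample have nonzero coefficients. Since $\sum_z\pi_{y-2z}=2^{-d}$ for every $y$,
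\begin{equation}\label{eq:c}
\sum_zc_{k,z}=1,\qquad 0\le c_{k,z}\le2^{-(K-k)d},\qquad
\gamma_k:=\Bigl(\sum_zc_{k,z}^2\Bigr)^{1/2}\le2^{-(K-k)d/2}.
\end{equation}

\begin{definition}[Guaranteed bounds]\label{def:bounds}
Let $\alpha\in(0,1)$ and $\omega=C_A-c_A$. The primal defects are
\[
D_{0,z}=C_AI-A_{0,z},\qquad D_{k,z}=\sum_y\pi_yA_{k-1,2z+y}-A_{k,z}\quad(k\ge1).
\]
They determine the numbers
\[
V_k=\Bigl(\sum_zc_{k,z}^2|D_{k,z}|^2\Bigr)^{1/2},\qquad
t_k=\log\frac{4d(k+2)^3}{\alpha},\qquad
\rho_k=\frac32\,2^d\sqrt{t_k}\,\max\{V_k,\ \omega4^{-k}\gamma_k\}.
\]
The dual quantities $D^*_{k,z}$, $V_k^*$, $\rho_k^*$ are obtained by replacing $A_{k,z}$, $C_A$, $\omega$ with $B_{k,z}$, $c_A^{-1}$, $\omega^*=c_A^{-1}-C_A^{-1}$. The upper and lower bounds are
\begin{equation}\label{eq:bounds}
\Aup=A_W+\sum_{k=0}^K\rho_kI,\qquad \Alo=\Bigl(B_W+\sum_{k=0}^K\rho_k^*I\Bigr)^{-1}.
\end{equation}
\end{definition}

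By Lemma~\ref{lem:basic}, we have $0\preceq D_{k,z}\preceq\omega I$, and $D_{k,z}$ is determined by the coefficients in $Q_{k,z}$. The recursion for $c_{k,z}$ gives
\begin{equation}\label{eq:step}
\sum_zc_{k,z}D_{k,z}=\sum_zc_{k-1,z}A_{k-1,z}-\sum_zc_{k,z}A_{k,z}\qquad(1\le k\le K).
\end{equation}
Summing over $k$, we find $A_W=C_AI-\sum_{k=0}^K\sum_zc_{k,z}D_{k,z}$. Consequently,
\begin{equation}\label{eq:telescope}
\E A_W-A_W=\sum_{k=0}^KT_k,\qquad T_k=\sum_zc_{k,z}(D_{k,z}-\E D_{k,z}),
\end{equation}
and likewise $\E B_W-B_W=\sum_kT_k^*$. A decomposition over scales, derived from resolvents, also underlies the estimator of \cite{Mourrat}. What we need here is that every term is exactly local and nonnegative in each realization.

\subsection{Validity of the bounds}\label{sec:valid}

Only upper estimates of $T_k$ are required. A rare large defect that is missing from the sample increases $\E D_{k,z}$ and so makes $T_k$ smaller. For this reason the observed defects suffice, as the next lemma shows. Its proof combines known devices: the exponential inequality of Catoni \cite{Catoni}, the matrix Laplace transform method \cite{Tropp}, and Hoeffding's averaging over independent classes \cite{Hoeffding}. Related empirical matrix inequalities appear in \cite{WR}.

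\begin{lemma}\label{lem:conc}
Let $X_z$, with $z$ in a finite subset of $\Z^d$, be bounded random positive semidefinite $d\times d$ matrices that are mutually independent within each coset of $4\Z^d$. Let $c_z\ge0$ be deterministic and $V=(\sum_zc_z^2|X_z|^2)^{1/2}$. Suppose that $V\le4^kv$ for a deterministic $v>0$ and an integer $k\ge0$. Then, for $t>0$, with probability at least $1-(2k+1)de^{-t}$,
\[
T:=\sum_zc_z(X_z-\E X_z)\preceq\frac32\,2^d\sqrt t\,\max\{V,v\}\,I.
\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$, and put $\theta=4^d\lambda$ and $Y_z=\theta c_zX_z-\frac12\theta^2c_z^2X_z^2$. Since $e^{x-x^2/2}\le1+x$ for $x\ge0$,
\[
\E e^{Y_z}\preceq I+\theta c_z\E X_z\preceq e^{\theta c_z\E X_z}.
\]
The logarithm is operator monotone, so $\log\E e^{Y_z}\preceq\theta c_z\E X_z$. For independent symmetric matrices $Y_z$ and a deterministic symmetric $H$, one has \cite[Lemma~3.4]{Tropp}
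\[
\E\tr\exp\Bigl(H+\sum_zY_z\Bigr)\le\tr\exp\Bigl(H+\sum_z\log\E e^{Y_z}\Bigr).
\]
As $\tr\exp$ is monotone, $\E\tr\exp\sum_z(Y_z-\theta c_z\E X_z)\le d$ when the sum runs over one coset. As $\tr\exp$ is convex, the same bound holds for the average of the exponents over the $4^d$ cosets. This average dominates $\lambda T-\frac124^d\lambda^2V^2I$. By Markov's inequality, with probability at least $1-de^{-t}$,
\[
T\preceq\Bigl(\frac{4^d\lambda V^2}{2}+\frac t\lambda\Bigr)I.
\]
We use this simultaneously for $\lambda=2^{-d}\sqrt{2t}/u$ with $u\in\{v,2v,4v,\dots,4^kv\}$. One of these $2k+1$ values of $u$ is within a factor $\sqrt2$ of $\hat V=\max\{V,v\}$. For that value, the bracket is at most
\[
2^d\sqrt{t/2}\,\hat V\Bigl(\frac{\hat V}{u}+\frac{u}{\hat V}\Bigr)\le\frac32\,2^d\sqrt t\,\hat V.\qedhere
\]
\end{proof}

\begin{theorem}[Guarantee]\label{thm:guarantee}
For every admissible medium, every $K\ge0$, and every $\alpha\in(0,1)$, the matrices \eqref{eq:bounds} satisfy
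\[
\Prob\bigl[\Alo\preceq\AH\preceq\Aup\bigr]\ge1-\alpha.
\]
\end{theorem}

\begin{proof}
Distinct cubes $Q_{k,z}$ with $z$ in one coset of $4\Z^d$ are at distance at least $2^k\ge1$, so the corresponding defects are mutually independent. Also, $V_k\le\omega\gamma_k$. We apply Lemma~\ref{lem:conc} with $v=\omega4^{-k}\gamma_k$ and $t=t_k$, and do the same for the dual defects. The event
\begin{equation}\label{eq:good}
T_k\preceq\rho_kI\quad\text{and}\quad T_k^*\preceq\rho_k^*I\qquad\text{for all }0\le k\le K
\end{equation}
then fails with probability at most
\[
2\sum_{k\ge0}\frac{(2k+1)\,\alpha}{4(k+2)^3}\le\alpha\sum_{k\ge0}\frac1{(k+2)^2}\le\alpha.
\]
On this event, Lemma~\ref{lem:basic}(iii) and \eqref{eq:telescope} give $\AH\preceq\E A_W\preceq\Aup$ and $\AH^{-1}\preceq\E B_W\preceq\Alo^{-1}$.
\end{proof}

\section{Optimality of the bounds}\label{sec:optimal}

Section~\ref{sec:width} shows that the bounds close at the central limit rate, and Section~\ref{sec:lower} that no guaranteed bounds close faster. The leading constant is addressed in Section~\ref{sec:exact}.

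\subsection{Width of the bounds}\label{sec:width}

\begin{theorem}[Width]\label{thm:width}
For every admissible medium, $K\ge0$, $\alpha\in(0,\frac12]$, and $s\ge2$,
\[
\|\Aup-\Alo\|_s\le C\sqrt{\log(1/\alpha)}\,L^{-d/2}.
\]
\end{theorem}

\begin{proof}
The matrix $M_w$ is linear in $w$. For $k\ge1$ it follows that
\[
D_{k,z}=\sum_y\pi_y(A_{k-1,2z+y}-M_{k-1,2z+y})-(A_{k,z}-M_{k,z}).
\]
By \eqref{eq:almost}, $\|D_{k,z}\|_s\le C\mu_k^24^{-k}$, and this is trivial for $k=0$. Minkowski's inequality in $L^{s/2}$ gives $\|V_k\|_s\le C\gamma_k\mu_k^24^{-k}$. The Marcinkiewicz--Zygmund inequality, applied to each matrix entry and each coset of $4\Z^d$, gives the same bound for $\|T_k\|_s$. Using \eqref{eq:c} and $d\le3$, we obtain
\begin{equation}\label{eq:levels}
\|T_k\|_s+t_k^{-1/2}\|\rho_k\|_s\le C(k+1)^22^{-k/2}L^{-d/2},
\end{equation}
and likewise for $T_k^*$ and $\rho_k^*$. Since $t_k\le C(k+1)\log(1/\alpha)$, both $\sum_k\rho_k$ and $\sum_k\rho_k^*$ satisfy the asserted estimate. Next, \eqref{eq:telescope}, \eqref{eq:levels}, and \eqref{eq:almost} with $k=K$ imply
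\begin{equation}\label{eq:point}
\|A_W-\AH\|_s+\|B_W-\AH^{-1}\|_s\le CL^{-d/2}+C\mu_K^2L^{-2}\le CL^{-d/2}.
\end{equation}
This bounds $\Aup-\AH$ and $\Alo^{-1}-\AH^{-1}$, and \eqref{eq:inverse} completes the proof.
\end{proof}

\subsection{A lower bound for all methods}\label{sec:lower}

We compare two random checkerboards, in the spirit of \cite[Proposition~1.1]{Mourrat}. Let $\Prob_\theta$ be the law under which $A$ equals $C_AI$ with probability $\theta$ and $c_AI$ otherwise, independently on the cells of the grid $\frac12\Z^d$. This law is admissible.

\begin{proposition}\label{prop:lower}
Let $\alpha\le\frac1{16}$ and $\log(1/\alpha)\le L^d$. Let $A^-$ and $A^+$ be any symmetric matrices computed from the sample such that $\Prob[A^-\preceq\AH\preceq A^+]\ge1-\alpha$ for every admissible medium. Then, with $\Prob_{1/2}$-probability at least $\frac7{16}$,
\[
|A^+-A^-|\ge\frac{\omega}{4}\Bigl(\frac{c_A}{C_A}\Bigr)^2\sqrt{\log(1/\alpha)}\,(2L)^{-d/2}.
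\]
\end{proposition}

\begin{proof}
The sample contains $n=(2L)^d$ cells. Put $\delta=\frac14\sqrt{\log(1/\alpha)/n}$ and $\theta=\frac12+\delta$. Fix a unit vector $p$, and let $a_0$ and $a_1$ be the values of $p\cdot\AH p$ under $\Prob_{1/2}$ and $\Prob_\theta$.

Under $\Prob_\theta$, let $\chi$ be the indicator of the phase $C_AI$. By \eqref{eq:AH},
\[
c_A+\omega\,p\cdot\mean{\chi e_p}=a_1\ge\Bigl(\frac{1-\theta}{c_A}+\frac{\theta}{C_A}\Bigr)^{-1}\ge c_A+\omega\theta\frac{c_A}{C_A}.
\]
The Cauchy--Schwarz inequality gives $\mean{\chi|e_p|^2}\ge\theta(c_A/C_A)^2$. Now switch each cell of this phase to $c_AI$, independently with probability $\delta/\theta$. The new medium has the law $\Prob_{1/2}$. Testing its minimum in \eqref{eq:AH} with the old field $e_p$ yields
\[
a_1-a_0\ge\omega\frac\delta\theta\mean{\chi|e_p|^2}\ge\omega\delta\Bigl(\frac{c_A}{C_A}\Bigr)^2.
\]

The likelihood ratio $d\Prob_{1/2}/d\Prob_\theta$ of the sample has second moment $(1-4\delta^2)^{-n}\le e^{8n\delta^2}=\alpha^{-1/2}$ under $\Prob_\theta$. Another use of the Cauchy--Schwarz inequality gives
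\[
\Prob_{1/2}[p\cdot A^+p<a_1]\le\alpha^{-1/4}\,\Prob_\theta[p\cdot A^+p<a_1]^{1/2}\le\alpha^{1/4}\le\tfrac12.
\]
Also, $\Prob_{1/2}[p\cdot A^-p>a_0]\le\frac1{16}$. Outside these two events, $|A^+-A^-|\ge a_1-a_0$.
\end{proof}

\subsection{Asymptotically exact bounds for a fixed load}\label{sec:exact}

The constants in Definition~\ref{def:bounds} are conservative. We now show that a guarantee need not cost anything at leading order, following the strategy of Romano and Wolf \cite{RW} for the mean of bounded independent variables. We need the fact, proved in \ref{app:divcurl}, that the primal and dual problems fluctuate together.

\begin{lemma}\label{lem:divcurl}
For $|p|=1$ and $q=\AH p$, we have $\|p\cdot A_Wp+q\cdot B_Wq-2p\cdot q\|_2\le CL^{-d/2-1/10}$.
\end{lemma}

We also use the Berry--Esseen bound of Chen and Shao \cite[Theorem~2.6]{CS}. Let $X_z$ be finitely many centered variables indexed by $\Z^d$, such that subfamilies at $\ell^\infty$-distance greater than $3$ are independent. If their sum $S$ has standard deviation $\varsigma>0$, then
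\begin{equation}\label{eq:BE}
\sup_{x\in\R}\bigl|\Prob[S\le x\varsigma]-\Phi(x)\bigr|\le\kappa\,\varsigma^{-3}\sum_z\E|X_z|^3,\qquad\kappa=75\cdot31^{2d}.
\end{equation}
Here $\Phi$ is the standard normal distribution function, and we write $\zeta_\beta=\Phi^{-1}(1-\beta)$.

\begin{theorem}[Asymptotic exactness]\label{thm:exact}
Let $|p|=1$ and $\alpha\in(0,\frac12]$. There are numbers $a^-$ and $a^+$, computed from the sample and from $p$, $\alpha$, $c_A$, $C_A$, with the following properties for every admissible medium.
\begin{enumerate}
\item[(i)] For every $K\ge0$, $\Prob[a^-\le p\cdot\AH p\le a^+]\ge1-\alpha$.
\item[(ii)] Let $\tau$ be the standard deviation of $p\cdot A_Wp$. As $K\to\infty$,
\[
L^{d/2}\bigl|a^\pm-(p\cdot A_Wp\pm\zeta_{\alpha/2}\tau)\bigr|\to0\quad\text{in probability}.
\]
If $\liminf L^d\tau^2>0$, the probability in (i) converges to $1-\alpha$.
\end{enumerate}
\end{theorem}

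\begin{proof}
Set $n=2^{Kd}$, $\eta=n^{-1/50}$, and $\beta=\alpha/2-3\kappa\eta$. For the finitely many $K$ with $\beta\le0$, we use the bounds of Theorem~\ref{thm:guarantee}. Otherwise, let $\rho_k$, $\rho_k^*$, $\Alo$, and $\Aup$ refer to the level $\eta$.

\emph{Construction.} Put $m=\lfloor K/5\rfloor$ and $c_z=c_{m,z}$, so that $c_z\le n^{-4/5}$. For a unit vector $u$, let $\xi_z=u\cdot(A_{m,z}-\E A_{m,z})u$, so that $|\xi_z|\le\omega$. Define
\[
S=\sum_zc_z\xi_z,\qquad\varsigma^2=\E S^2,\qquad
\hat\varsigma^2=\sum_{|z-z'|_\infty\le3}c_zc_{z'}(\xi_z-S)(\xi_{z'}-S).
\]
The last quantity is observable, because the unknown mean cancels in $\xi_z-S$. Let
\[
r(u)=\zeta_\beta\bigl(\hat\varsigma^2+\omega^2n^{-11/10}\bigr)_+^{1/2}+\omega n^{-51/100}+\sum_{k=m+1}^K\rho_k,
\]
extend $r$ homogeneously of degree two, and define $r^*$ from the dual quantities in the same way. With $\mathscr Q=\{Mp:M=M^{T},\ \Alo\preceq M\preceq\Aup\}$, set
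\[
a^+=p\cdot A_Wp+r(p),\qquad a^-=\min_{q\in\mathscr Q}\bigl(2p\cdot q-q\cdot B_Wq-r^*(q)\bigr).
\]
If $\mathscr Q$ is empty, set $a^-=c_A$.

\emph{Proof of (i).} By \eqref{eq:step},
\begin{equation}\label{eq:split}
u\cdot(\E A_W-A_W)u=-S+\sum_{k=m+1}^Ku\cdot T_ku.
\end{equation}
The sum $\sum_{|z-z'|_\infty\le3}c_zc_{z'}\xi_z\xi_{z'}$ has mean $\varsigma^2\le7^d\omega^2n^{-4/5}$. Grouping its terms by $z$ shows that its variance is at most $19^d7^{2d}\omega^4n^{-12/5}$. It differs from $\hat\varsigma^2$ by at most $3\cdot7^d\omega n^{-4/5}|S|$. Hence
\begin{equation}\label{eq:var}
\E|\hat\varsigma^2-\varsigma^2|\le\kappa\omega^2n^{-6/5},
\end{equation}
and $\varsigma^2\le\hat\varsigma^2+\omega^2n^{-11/10}$ except with probability at most $\kappa\eta$. Furthermore,
\[
\Prob\bigl[-S>\zeta_\beta\varsigma+\omega n^{-51/100}\bigr]\le\beta+\kappa\eta.
\]
If $\varsigma<\omega n^{-13/25}$, this follows from Chebyshev's inequality. Otherwise it follows from \eqref{eq:BE}, whose right-hand side is at most $\kappa n^{39/25-8/5}=\kappa n^{-1/25}$.

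We apply these two estimates to the primal problem with $u=p$, and to the dual problem in the deterministic direction of $q_0=\AH p$. We also require the event \eqref{eq:good} at level $\eta$. The total failure probability is at most $2(\beta+2\kappa\eta)+\eta\le\alpha$. When nothing fails, $q_0\in\mathscr Q$, and \eqref{eq:split} with Lemma~\ref{lem:basic}(iii) gives $p\cdot\AH p\le a^+$ as well as
\[
p\cdot\AH p=2p\cdot q_0-q_0\cdot\AH^{-1}q_0\ge2p\cdot q_0-q_0\cdot B_Wq_0-r^*(q_0)\ge a^-.
\]

\emph{Proof of (ii).} Let $\tau(u)$ and $\tau^*(u)$ be the standard deviations of $u\cdot A_Wu$ and $u\cdot B_Wu$. By \eqref{eq:point}, their values and Lipschitz constants on bounded sets are $O(n^{-1/2})$. By \eqref{eq:levels} and $t_k\le C(K+1)$, the sums of $T_k$ and of $\rho_k$ over $k>m$ are $o(n^{-1/2})$ in $L^2$. Thus $\varsigma=\tau(u)+o(n^{-1/2})$ by \eqref{eq:split}, uniformly for $|u|=1$. The difference $\hat\varsigma^2-\varsigma^2$ is a quartic form in $u$, so its supremum on the unit sphere is controlled by finitely many values. From \eqref{eq:var} we conclude that
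\[
r(u)=\zeta_{\alpha/2}\tau(u)+o_{\Prob}(n^{-1/2}),\qquad r^*(u)=\zeta_{\alpha/2}\tau^*(u)+o_{\Prob}(n^{-1/2}),
\]
uniformly on bounded sets. This is the claim for $a^+$.

With probability tending to one, $\mathscr Q$ contains $q_0$, and its diameter is $O_{\Prob}(\sqrt{K/n})$ by Theorem~\ref{thm:width}. The gradient of $2p\cdot q-q\cdot B_Wq$ at $q_0$ is $2(\AH^{-1}-B_W)q_0=O_{\Prob}(n^{-1/2})$. Therefore
\[
a^-=2p\cdot q_0-q_0\cdot B_Wq_0-\zeta_{\alpha/2}\tau^*(q_0)+o_{\Prob}(n^{-1/2}).
\]
By Lemma~\ref{lem:divcurl}, $2p\cdot q_0-q_0\cdot B_Wq_0$ equals $p\cdot A_Wp$ up to $o(n^{-1/2})$ in $L^2$. In particular, $\tau^*(q_0)=\tau+o(n^{-1/2})$, and the claim for $a^-$ follows. Finally, if $\liminf n\tau^2>0$, then $p\cdot(A_W-\AH)p/\tau$ is asymptotically standard normal by \eqref{eq:BE}, \eqref{eq:split}, and Theorem~\ref{thm:second}. This gives the limiting probability $1-\alpha$.
\end{proof}

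Because $\kappa$ is very large, Theorem~\ref{thm:exact} is a statement of principle. The bounds intended for computation are those of Definition~\ref{def:bounds}.

\section{Computational aspects}\label{sec:comp}

So far the weighted problems have been solved exactly. Section~\ref{sec:galerkin} shows that conforming approximations preserve the guarantee, and Section~\ref{sec:algo} turns the bounds into a rule for the sample size.

\subsection{Fourier--Galerkin approximation}\label{sec:galerkin}

Let $w=w_{k,z}$, and regard $Q=Q_{k,z}$ as a periodic cell. Define $A_w^{-,N}$ by restricting the supremum in \eqref{eq:AwBw} to divergence-free trigonometric polynomials of degree at most $N$. Define $A_w^{+,N}$ by minimizing $U_w(p,\phi)$ over scalar trigonometric polynomials of the same degree. The matrices $B_w^{\pm,N}$ are defined analogously, with curl-free and skew-symmetric polynomials. Although the sample is not periodic, this introduces no limiting error.

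\begin{lemma}\label{lem:galerkin}
We have $A_w^{-,N}\preceq A_w\preceq A_w^{+,N}$, and both bounds converge to $A_w$ as $N\to\infty$. The same holds for $B_w$.
\end{lemma}

\begin{proof}
The inequalities follow from \eqref{eq:AwBw} and Lemma~\ref{lem:dual}. Let $\mathscr H$ be the closure in $L^2(Q,w^{-1})$ of the fields $\nabla(w\phi)$ with $\phi$ a trigonometric polynomial. The map $\phi\mapsto\nabla(w\phi)$ is bounded from $H^1(Q)$ to $L^2(Q,w^{-1})$. Each $\psi\in C_c^\infty(Q)$ equals $w\phi$ with $\phi\in C^1_c(Q)$, so $\nabla\psi\in\mathscr H$.

The values $p\cdot A_w^{+,N}p$ converge to the minimum $U$ of $\int|G|_A^2/w$ over $wp+\mathscr H$. For the minimizer $G$, the field $j=AG/w\in L^2(Q,w)$ annihilates $\mathscr H$. It is therefore divergence-free, and $U=\int w\,p\cdot j=\int w|j|^2_{A^{-1}}$. In particular,
\[
U=\int w\,\bigl(2p\cdot j-|j|^2_{A^{-1}}\bigr).
\]
It remains to approximate $j$ in $L^2(Q,w)$ by divergence-free trigonometric polynomials, since then $\lim_Np\cdot A_w^{-,N}p\ge U$.

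The weight is nonincreasing along rays from the center $x_0$ of $Q$. Hence the dilations $j\mapsto j(x_0+t(\cdot-x_0))$, $\frac12\le t<1$, are uniformly bounded on $L^2(Q,w)$ and tend strongly to the identity as $t\uparrow1$. After dilation and mollification, we may assume that $j$ is smooth and divergence-free near $\overline Q$. Then $j=\dv\sigma$ with $\sigma$ smooth and skew-symmetric. Let $\chi_\varepsilon\in C_c^\infty(Q)$ be a cutoff equal to one outside a boundary layer of width $\varepsilon$, with $|\nabla\chi_\varepsilon|=O(\varepsilon^{-1})$. In that layer $w=O(\varepsilon^2)$, so $\dv(\chi_\varepsilon\sigma)\to j$ in $L^2(Q,w)$. These fields are smooth and periodic, and their Fourier truncations are divergence-free.

For $B_w$, the field $A^{-1}G/w$ associated with the minimizer is curl-free, and the same argument applies with a scalar potential.
\end{proof}

Every integrand above is a sum of products of two trigonometric polynomials with a bounded coefficient. The integrals can thus be evaluated by the double-grid quadrature of \cite[Section~6]{VZM}. For voxel data, the required Fourier coefficients are sums of products of one-dimensional integrals.

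\begin{remark}[Inexact solutions]\label{rem:inexact}
Let $A^-_{k,z}\preceq A_{k,z}\preceq A^+_{k,z}$ be any computed bounds, for instance from unconverged iterates. Define $D^+_{k,z}$ as $D_{k,z}$, with $A^+$ at level $k-1$ and $A^-$ at level $k$. Then $0\preceq D_{k,z}\preceq D^+_{k,z}$. Using $D^+_{k,z}$ and $A^+_{K,0}$ in Definition~\ref{def:bounds}, and proceeding likewise for the dual problem, can only widen the enclosure. Theorem~\ref{thm:guarantee} therefore holds for any discretization, even one adapted to the whole sample. Theorem~\ref{thm:width} persists if the primal and dual discretization gaps at level $k$ are at most $C4^{-k}$, which Lemma~\ref{lem:galerkin} shows to be attainable.
\end{remark}

\subsection{Size of the representative volume element}\label{sec:algo}

\begin{algorithm}\label{alg:rve}
Given a tolerance $\varepsilon>0$ and $\alpha\in(0,\frac12]$, let $K_0\ge0$ be the least integer with $2^{K_0d}\ge\varepsilon^{-2}\log(1/\alpha)$. For $i=0,1,2,\dots$, perform the following steps.
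\begin{enumerate}
\item[(i)] Enlarge the sample to the side $L=3\cdot2^{K_0+i}$.
\item[(ii)] Evaluate the bounds \eqref{eq:bounds} at the level $2^{-i-1}\alpha$, exactly or with the accuracy of Remark~\ref{rem:inexact}.
\item[(iii)] Stop if $|\Aup-\Alo|\le\varepsilon$.
\end{enumerate}
\end{algorithm}

\begin{corollary}
For every admissible medium, Algorithm~\ref{alg:rve} stops almost surely and its output satisfies \eqref{eq:goal}. The expected volume of the final sample is at most $C(1+\varepsilon^{-2}\log(1/\alpha))$.
\end{corollary}

\begin{proof}
The levels sum to $\alpha$, so all enclosures hold simultaneously with probability at least $1-\alpha$. By Theorem~\ref{thm:width} with $s=4$, the width at step $i$ exceeds $\varepsilon$ with probability at most $C(i+2)^24^{-id}$. This remains summable after multiplication by the volume ratio $2^{(i+1)d}$.
\end{proof}

\begin{remark}[Systems and elasticity]
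Sections~\ref{sec:sub} and~\ref{sec:single} do not use that the potential is scalar. For a symmetric, pointwise positive definite system with $n$ components, Theorem~\ref{thm:guarantee} holds with $nd$ in place of $d$ in $t_k$. This covers linear elasticity. If the energy density is at least $c|\operatorname{sym}F|^2$, adding the null Lagrangian $\frac c2((\tr F)^2-\tr(F^2))$ makes it at least $\frac c2|F|^2$, and the homogenized energy changes by the same term. Theorem~\ref{thm:width} extends whenever Proposition~\ref{prop:AKM} does; see \cite{GO15} for systems with $\R^d$-stationary laws.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have extended guaranteed upper-lower bounds from a periodic cell to a random medium of unknown law that is observed once. The main findings are the following.
\begin{itemize}
\item Exact subadditivity does not force a boundary-layer error. Spline weights turn the classical first-order hierarchy of bounds into a second-order one, up to logarithms for $d=2$.
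\item The observed defects in subadditivity bound the sampling error with explicit constants, at every sample size and every finite contrast.
\item The width $\sqrt{\log(1/\alpha)}\,L^{-d/2}$ is optimal up to a constant factor. For a fixed load, guaranteed bounds can match the Gaussian interval of the weighted estimate at leading order.
\item The guarantee includes the discretization error and gives a certified stopping rule for the size of a representative volume element.
\end{itemize}
The method requires the ellipticity constants and an upper bound on the range of dependence. We have not optimized the numerical constants, analyzed iterative solvers for the weighted problems, or carried out numerical experiments.

\appendix

\section{Potentials of the correctors}\label{app:pot}

\begin{proof}[Proof of Lemma~\ref{lem:pot}]
Let $F$ be either field in Proposition~\ref{prop:AKM}, and set $H=\int_0^{4^k}\Gamma_t*F\,dt$. Then
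\[
F=\Gamma_{4^k}*F-\Delta H,
\]
and $H\in H^2_{\mathrm{loc}}$ by elliptic regularity. Minkowski's inequality gives $[\Gamma_t*F]_s\le C\min\{1,t^{-d/4}\}$ for all $t>0$. Since $\nabla\Gamma_t=\nabla\Gamma_{t/2}*\Gamma_{t/2}$ and $\|\nabla\Gamma_{t/2}\|_{L^1}\le Ct^{-1/2}$,
\[
[\nabla H]_s\le C\int_0^{4^k}t^{-1/2}\min\{1,t^{-d/4}\}\,dt\le C\mu_k.
\]
For $F=e_p-p$, the field $H$ is curl-free, so $\Delta H=\nabla\dv H$. We take $\phi_k=-\dv H$ and $f_k=\Gamma_{4^k}*F$. For $F=j_p-\AH p$, the field $H$ is divergence-free. We take $(\sigma_k)_{il}=\partial_iH_l-\partial_lH_i$, which satisfies $\dv\sigma_k=-\Delta H$, and $g_k=\Gamma_{4^k}*F$.
\end{proof}

\section{Primal and dual fluctuations}\label{app:divcurl}

\begin{proof}[Proof of Lemma~\ref{lem:divcurl}]
Write $G=j_p-q$. By \eqref{eq:M},
\[
p\cdot M_Wp+q\cdot M^*_Wq-2p\cdot q=-2Z,\qquad Z=\int W\,(e_p-p)\cdot G.
\]
In view of \eqref{eq:almost}, it suffices to estimate $\|Z\|_2$. We do so by approximating the corrector locally at the scale $\ell=2^k$, where $k=\lfloor3K/5\rfloor$.

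For $w=w_{k,z}$ and $Q=Q_{k,z}$, minimize $\int_Q|wp+H|_A^2/w$ over $H$ in the closure of $\{\nabla(w\phi):\phi\in H^1(Q)\}$ in $L^2(Q,w^{-1})$. The minimizer is $\nabla\psi_z$ for some $\psi_z\in H^1_0(Q)$ determined by $A|_Q$, which we extend by zero. The minimum is at least $p\cdot M_wp$ by Lemma~\ref{lem:dual}. Orthogonality and $w\le\ell^{-d}$ therefore give
\begin{equation}\label{eq:local}
c_A\ell^d\int_Q|\nabla(\psi_z-w\phi_k)|^2\le U_w(p,\phi_k)-p\cdot M_wp.
\end{equation}
Set $\psi=\ell^d\sum_z\psi_z$ and $h=e_p-p-\nabla\psi$. By \eqref{eq:spline}, $\psi-\phi_k=\ell^d\sum_z(\psi_z-w_{k,z}\phi_k)$, with at most $3^d$ nonzero terms at each point. Let
\[
\{F\}=\sup_P\bigl\|\ell^{-d/2}\|F\|_{L^2(P)}\bigr\|_4\le[F]_4,
\]
where $P$ runs over the cells of the grid $\ell\Z^d$. From \eqref{eq:local}, \eqref{eq:R}, the Poincar\'e inequality in $H^1_0(Q)$, and Lemma~\ref{lem:pot}, we obtain
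\[
\{\psi\}\le C\mu_k,\qquad\{h\}\le C\mu_k/\ell.
\]
The field $\tilde G=A(p+\nabla\psi)-q=G-Ah$ then satisfies $\{\tilde G\}\le C$.

Since $h$ is curl-free and $G$ is divergence-free, $\int h\cdot\dv(W\sigma_K)=0$ and $\int\nabla(W\psi)\cdot G=0$. Using $G=\dv\sigma_K+g_K$, we find
\[
Z=\int h\cdot(Wg_K-\sigma_K\nabla W)-\int\psi\,\nabla W\cdot Ah-\int\psi\,\nabla W\cdot\tilde G.
\]
We have $W\le CL^{-d}$ and $|\nabla W|\le CL^{-d-1}$. By H\"older's inequality on each cell $P$, the first two integrals have $L^2$ norms at most $C\mu_K^2/(\ell L)$.

The field $\psi\tilde G$ is $\ell\Z^d$-stationary, and the translates of $\nabla W$ by $\ell\Z^d$ sum to zero by \eqref{eq:spline}. The third integral thus has mean zero. It is a sum of $(L/\ell)^d$ integrals over cells $P$. Each has $L^2$ norm at most $C\mu_K\ell^dL^{-d-1}$ and is independent of all but a bounded number of the others. Altogether,
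\[
\|Z\|_2\le C\mu_K^2L^{-1}\bigl(\ell^{-1}+(\ell/L)^{d/2}\bigr)\le C\mu_K^2\bigl(L^{-8/5}+L^{-1-d/5}\bigr)\le CL^{-d/2-1/10}
\]
for $d=2,3$.
\end{proof}

\end{document}
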